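# Self-Tuning Quantum-Dot Cascade Laser: A Threshold Independent of Dot Nonuniformity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe a version of the quantum-dot cascade laser of Wingreen and Stafford [IEEE J. Quantum Electron. **33**, 1170 (1997)] in which each pair of dots is Stark-tuned into resonance by its own current. The inhomogeneous linewidth then drops out of both the threshold and the required dot density. For a fractional spread $\varepsilon$ in transition rates, the threshold comes within a factor $(1+\sqrt\varepsilon)/(1-\sqrt\varepsilon)$ of a lower bound valid for any array of independent dots. With the parameters of the original proposal and a homogeneous width of 100–10 µeV, a design with margin against shot noise has a threshold 17–170 times lower and needs 33–330 times fewer dots.

---

The quantum-dot cascade laser of Wingreen and Stafford [1] owes its low threshold, estimated at 4.9 mA/cm² for dots of 5% nonuniformity, to the suppression of phonon decay. Here we address the other factor in that estimate, the spread of transition frequencies. Later work has refined the decay rates and homogeneous widths [2,3], but the frequencies remain fixed by growth, and their spread must be paid for with more dots and more current [4]. Selective injection [5] can keep off-resonant dots from drawing current, but it cannot make them amplify. Gate tuning can, as in double-dot masers [6], but it requires separate controls for every emitter.

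The laser proposed here needs no such controls. Each pair of dots has its own capacitor, which charges until the pair is resonant enough to pass the imposed current. Related feedback is known in the self-electro-optic-effect device [7], in the fluorescence of single dots [8], and in Josephson arrays locked to a cavity [9]. Closest to our work is that of Winge, Dupont, and Wacker [10], who showed that the laser field can stabilize the bias of a quantum-well cascade. What is new here is the use of this feedback to cancel the frequency disorder of a gain medium, together with the resulting threshold and stability theorems.

We first derive the limits on density and current for arbitrary arrays and for arrays of fixed frequencies. We then describe the self-tuning stage and find its threshold. Next we prove convergence to the lasing state and bound the effect of shot noise. Finally, we evaluate the device with the parameters of Ref. 1.

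It is useful to begin with the best that any array can do. Let $M$ independent dot pairs occupy a uniformly illuminated volume $\Omega$, with density $N=M/\Omega$. Pair $j$ has frequency $\omega_j$, excited-state occupation $f_j$, and a Lorentzian line of full width $\delta$. Its oscillator strength (the cross section integrated over frequency) is $S_j=z_jS$. Its decay rate is $w_j=z_jw$, as for any decay that proceeds through the transition dipole. The $z_j$ have mean 1, and $w$ need not be purely radiative. Neglecting ground-state absorption, the gain coefficient is

$$
\gamma(\omega)=\frac{2S}{\pi\delta\,\Omega}\sum_j f_jz_j\,\ell(\omega_j-\omega),\qquad \ell(y)=\frac1{1+4y^2/\delta^2}. \tag{1}
$$

We measure the pump by $R$, the number of electrons passing through the pairs per unit volume and time. For a cascade of period $p$ the current density is $eRp$. Replacing the decayed electrons requires $R\ge w\sum_jf_jz_j/\Omega$. Since $\ell\le1$ and $f_j\le1$, the gain can reach the distributed loss $\alpha$ only if

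$$
N\ge N_*\equiv\frac{\pi\delta\,\alpha}{2S},\qquad R\ge R_*\equiv wN_* . \tag{2}
$$

Now suppose that the frequencies are fixed by growth, with a Lorentzian distribution of full width $\Delta$ independent of $z_j$. The average of $\ell$ is then at most $\delta/(\Delta+\delta)$, so a large array needs

$$
N\ge(1+\Delta/\delta)\,N_*,\qquad R\ge(1+\Delta/\delta)\,R_* . \tag{3}
$$

The first inequality holds for every injection scheme. The second holds whenever the injection does not select by frequency. For $\delta\ll\Delta$ these are the density and threshold of Ref. 1. More microscopic treatments change $w$, $S$, and $\delta$, but the factor $1+\Delta/\delta$ remains as long as the frequencies are fixed. Our aim is to remove it.

The essential change is in the wiring. In Ref. 1 many pairs share two conducting sheets, and therefore share one voltage. We instead divide the sheets into floating plates, with a single pair between each plate and the next. Each stack of plates is driven by a constant current $eP$. Pairs in successive stages are offset laterally, so that their dipolar coupling is negligible. As in Ref. 1, we take injection and extraction to be fast, so that $f_j\simeq1$ and the ground state is empty [11].

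The two dots of a pair are displaced along the current, so $\omega_j$ rises with the stage voltage $V_j$. If electrons cross the pair at the rate $r_j$, charge conservation gives $C_j\dot V_j=e(P-r_j)$, where $C_j$ is the capacitance of the stage. Hence

$$
\dot\omega_j=E_j\,(P-r_j),\qquad E_j=\frac{e}{C_j}\frac{d\omega_j}{dV_j}>0 . \tag{4}
$$

Here $E_j$, which we take to be constant, is the frequency shift per electron. For now we treat the charge as continuous. The as-grown frequency determines which voltage corresponds to a given $\omega_j$, but it appears nowhere in (4).

More is needed to start the laser, since the stages must agree on a frequency before there is any light. We give them a weak additional decay channel, resonant at a frequency $\omega_r$ that does not depend on dot size. This reference could be near-field transfer to a narrow impurity vibration, or emission stimulated by a weak beam crossing the cavity [12]. With the laser mode empty, the rate $r_j$ is then

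$$
W_j(\omega_j)=w_j+\frac{A_j}{1+4(\omega_j-\omega_r)^2/\delta_r^2}, \tag{5}
$$

where $A_j$ is the peak rate of the reference channel. Its width $\delta_r$ equals $\delta$ if the reference line itself is narrow.

As the voltage rises from zero, a stage simply charges until its levels enter the bias window. We say that it lies in the *capture range* if this happens well below $\omega_r$, and if (5) describes it from there on. In particular, no multiphonon resonance may intervene. This is the only condition on the as-grown frequencies, and we assume it for all stages unless stated otherwise.

We can now find the threshold. Choose the current so that $w_j<P<w_j+A_j$ for every $j$. On $\omega_j\le\omega_r$, the function $W_j$ increases from $w_j$ to $w_j+A_j$, so $P-W_j$ changes sign exactly once, from positive to negative. By (4), each stage moves monotonically to that zero,

$$
\omega_j^0=\omega_r-\frac{\delta_r}{2}u_j,\qquad u_j=\left(\frac{A_j}{P-w_j}-1\right)^{1/2}. \tag{6}
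$$

The whole ensemble is thereby gathered into a band of width

$$
s=\frac{\delta_r}{2}\left(\max_ju_j-\min_ju_j\right). \tag{7}
$$

Put the laser frequency at the upper edge of this band, $\omega_L=\max_j\omega_j^0$. Every factor $\ell$ in (1) is then at least $\ell(s)$, so $\gamma(\omega_L)\ge\alpha\,\ell(s)N/N_*$. Since $R=NP$, we have our first result [13]. *For any distribution of as-grown frequencies within the capture range, the gain reaches the loss with*

$$
N=\left(1+\frac{4s^2}{\delta^2}\right)N_*,\qquad R=\frac Pw\left(1+\frac{4s^2}{\delta^2}\right)R_* . \tag{8}
$$

The width $\Delta$ has disappeared. Only the relative spreads of the rates remain, and they enter through factors of order unity.

For example, let $\delta_r=\delta$ and $P=2w$. Allow $z_j$ to lie anywhere in $[0.8,1.2]$ and $A_j$ anywhere in $[4w,6w]$. Then $10/3\le A_j/(P-w_j)\le15/2$, so that

$$
1.527\le u_j\le2.550,\qquad s\le0.512\,\delta . \tag{9}
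$$

Thus $N=2.05N_*$ and $R=4.1R_*$ suffice, however large $\Delta/\delta$ may be.

Excess gain makes the dark state unstable for any ratio of $\delta$ to the cavity decay rate $\kappa=\alpha c/n$, where $n$ is the refractive index. To see this, consider a single mode of bare frequency $\omega_c$, and define

$$
G_j(\omega_j)=B_j\,\ell(\omega_j-\omega_L),\qquad B_j=\frac{z_j\kappa N}{MN_*},
$$

so that $\sum_jG_j=\gamma(\omega_L)c/n$. With $g_j^2=B_j\delta/4$, the field amplitude $a$ and the dipole amplitudes $b_j$ obey

$$
\dot a=-(\kappa/2+i\omega_c)a+\sum_jg_jb_j,\qquad \dot b_j=-(\delta/2+i\omega_j^0)b_j+g_ja .
$$

The frequencies respond only at second order in $a$. A solution proportional to $e^{(\lambda-i\omega_L)t}$ exists if

$$
\lambda+\frac\kappa2+i(\omega_c-\omega_L)=\sum_j\frac{g_j^2}{\lambda+\delta/2+i(\omega_j^0-\omega_L)} . \tag{10}
$$

At $\lambda=0$ the real part of the right side is $\frac12\sum_jG_j>\kappa/2$, and it vanishes as $\lambda\to\infty$. The real part of (10) therefore has a root $\lambda>0$. The imaginary part then specifies the cavity tuning $\omega_c$.

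Above threshold, stimulated emission adds to the current and retunes every stage, so one must ask whether the lock survives. We answer this for a good cavity, with $\kappa$ small compared with $\delta$ and with the injection and extraction rates. Rate equations then apply. With $m-1$ photons in the mode, they read

$$
\dot\omega_j=E_j\left[P-W_j(\omega_j)-mG_j(\omega_j)\right],\qquad
\dot m=m\sum_jG_j(\omega_j)-\kappa(m-1). \tag{11}
$$

Suppose that $\omega_L\le\omega_r$ and $w_j<P\le W_j(\omega_L)$ for all $j$, as holds for the design above. Our second result is the following. *In the region $m\ge1$, $\omega_j\le\omega_L$, Eqs. (11) have exactly one steady state, and every solution that starts in the region converges to it. This holds for any number of stages and any values of the $E_j$.*

The region is invariant, because $\dot\omega_j<0$ at $\omega_j=\omega_L$ and $\dot m>0$ at $m=1$. Within it, $G_j$ is strictly increasing and $W_j$ is nondecreasing. For each $m\ge1$, the equation $W_j+mG_j=P$ therefore has one root $\omega_j(m)$, which decreases with $m$. The sum $\sum_jG_j(\omega_j(m))$ is continuous, positive, decreasing, and bounded by $MP/m$. It must equal $\kappa(1-1/m)$, which increases from zero, so there is exactly one steady state.

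Denote steady-state values by bars, and consider [14]

$$
U=m-\bar m-\bar m\ln\frac m{\bar m}+\sum_j\frac1{E_j}\int_{\bar\omega_j}^{\omega_j}\left[1-\frac{\bar G_j}{G_j(y)}\right]dy . \tag{12}
$$

This function is positive except at the steady state. It diverges if $m\to\infty$ or if any $\omega_j\to-\infty$. Using $P=\bar W_j+\bar m\bar G_j$ and $\kappa=\sum_j\bar G_j+\kappa/\bar m$, we find

$$
\begin{aligned}
\dot U={}&(m-\bar m)\Big[\sum_j(G_j-\bar G_j)+\frac\kappa m-\frac\kappa{\bar m}\Big]\\
&+\sum_j(G_j-\bar G_j)\Big[\frac{\bar m\bar G_j}{G_j}-m-\frac{W_j-\bar W_j}{G_j}\Big].
\end{aligned}
$$

The terms in $m\,(G_j-\bar G_j)$ cancel, leaving

$$
\dot U=-\frac{\kappa(m-\bar m)^2}{m\bar m}-\sum_j\frac{\bar m(G_j-\bar G_j)^2+(G_j-\bar G_j)(W_j-\bar W_j)}{G_j}. \tag{13}
$$

The differences $G_j-\bar G_j$ and $W_j-\bar W_j$ never have opposite signs. Hence $\dot U<0$ away from the steady state. Since the sublevel sets of $U$ are compact, convergence follows.

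The steady state always has $\sum_j\bar G_j<\kappa$. If the dark-state gain exceeds the loss, the stages must therefore be displaced from (6) by an amount that stays finite as $\Omega\to\infty$ at fixed density. Because $G_j\propto1/\Omega$, this requires a photon number proportional to $\Omega$. The attractor is thus a lasing state.

One case can be solved in closed form, and it shows how nearly the bound (2) can be attained. Let the reference be narrow, centered on the laser line, and coupled through the same dipole, so that $W_j=w_j+\nu G_j$ with a common constant $\nu$. A weak beam at $\omega_L$ has exactly this effect. Equations (11) give $\bar G_j=(P-w_j)/(\bar m+\nu)$, and summing over $j$ yields

$$
(\bar m-1)(\bar m+\nu)=Q\,\bar m,\qquad Q=\frac{M(P-w)}{\kappa}. \tag{14}
$$

For a large cavity, with $Q$ and $\nu$ both proportional to $\Omega$, the photon number is $\max(0,Q-\nu)$ to leading order. The threshold lies at $Q=\nu$. Beyond it, each additional electron gives one laser photon per stage.

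This solution lies on the rising side of every line provided that $P-w_j<(\bar m+\nu)B_j$. Since (14) implies $\bar m+\nu>Q$, it is enough that

$$
P-w_j\le QB_j=z_j\,(P-w)\,\frac N{N_*}. \tag{15}
$$

Suppose $|z_j-1|\le\varepsilon$ with $0<\varepsilon<1$, and choose

$$
P=(1+\sqrt\varepsilon)\,w,\qquad N=\frac{N_*}{1-\sqrt\varepsilon},\qquad \nu=Q .
$$

Then $P>w_j$, and (15) reduces to $z_j\ge1-\varepsilon$, which is true. With $\nu=Q$, condition (15) is also the hypothesis $P\le W_j(\omega_L)$ of the convergence theorem. *This device has the threshold*

$$
R=\frac{1+\sqrt\varepsilon}{1-\sqrt\varepsilon}\,R_* , \tag{16}
$$

*which tends to the lower bound (2) as $\varepsilon\to0$, for any frequency disorder within the capture range.* For $\varepsilon=0.2$ the factor is 2.62.

Condition (15) does not involve $\nu$. It also remains true at all higher currents, because $(P-w_j)/(P-w)$ decreases with $P$ when $z_j<1$ and is at most 1 when $z_j\ge1$. For all these currents and all $\nu\ge0$, the state (14) lies in the interior of the region considered above, and (12) and (13) show that it is locally asymptotically stable. The reference can therefore be withdrawn slowly once lasing has begun. The laser then holds its own dots in resonance at the pump (16).

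We now restore the discreteness of charge. In the dark, a stage fed by a steady current drifts upward at speed $EP$ and jumps downward by $E$ at the rate $W(\omega)$; here we drop the index $j$. The danger is that a run of slow transitions will carry it over the top of the reference line. In the example (9), $W\ge0.8w+0.8\times4w=2P$ throughout the interval $|\omega-\omega_r|\le\delta/4$. Let $\omega_+=\omega_r+\delta/4$, and define

$$
F(\omega)=e^{\theta(\omega-\omega_+)/E},\qquad\theta=1.59,
$$

so that $2(1-e^{-\theta})\ge\theta$. The expected rate of change of $F$ is

$$
F\left[\theta P-W(1-e^{-\theta})\right].
$$

This is nonpositive inside the interval and at most $\theta Pe^{-\theta\delta/2E}$ below it. Start the stage below the interval, where $F\le e^{-\theta\delta/2E}$, and stop the process when it first reaches $\omega_+$, where $F=1$. Since $F>0$, the probability of stopping by time $t$ is at most the mean of $F$ at that time. Hence

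$$
\mathrm{Prob}(\text{loss of lock before }t)\le(1+\theta Pt)\,e^{-\theta\delta/2E}. \tag{17}
$$

Shot noise also broadens the locked band, an effect we calculate to leading order in $E/\delta$. For $y=\omega-\omega^0$, the moments obey

$$
\frac{d\langle y\rangle}{dt}=E\langle P-W\rangle,\qquad
\frac{d\langle y^2\rangle}{dt}=-2E\langle y(W-P)\rangle+E^2\langle W\rangle .
$$

In the locked state, therefore, $\langle y(W-P)\rangle=EP/2$. Linearizing $W$ about (6) gives

$$
\sigma^2\equiv\langle y^2\rangle\simeq\frac{E\delta}{8}\,\frac{P}{P-w_j}\,\frac{1+u_j^2}{u_j}\le0.92\,E\delta , \tag{18}
$$

where the last step uses the example (9). The jumps are slow compared with $\delta$, so the gain is the average of (1) over the fluctuations. The root-mean-square detuning from $\omega_L$ is at most $s+\sigma$, and $\ell$ is a convex function of the squared detuning. By Jensen's inequality, it suffices to replace $s$ by $s+\sigma$ in (8).

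Finally, we put in numbers. Reference 1 takes a transition energy of 100 meV, an interdot distance $d=10$ nm, $\alpha=10\ \mathrm{cm^{-1}}$, and $\hbar\Delta=10$ meV. It obtains $ew\simeq1.6$ pA and, in our notation, $N_*/\hbar\delta\simeq1.6\times10^{16}\ \mathrm{cm^{-3}eV^{-1}}$. We use the example (9) with a margin for noise:

$$
N=3N_*,\qquad P=2w,\qquad R=6R_* . \tag{19}
$$

Each plate has area $1/Np$, so one electron shifts the transition by $\hbar E\le e^2dNp/\epsilon_s$ in SI units. For a static permittivity $\epsilon_s=12\epsilon_0$ and $p=40$ nm, this gives $E/\delta<0.029$, independent of $\delta$. Then $\sigma<0.164\,\delta$ and $1+4(s+\sigma)^2/\delta^2<2.83$, so (19) is above threshold. By (17), the probability that a given stage loses lock grows by less than $5\times10^{-5}$ per second. Switching the current off and on resets it.

For $\hbar\delta=100$ µeV, the design needs one pair per $(0.6\ \mu\mathrm m)^3$ and plates of 5 µm². Its density is 33 times lower, and its pump 17 times lower, than the limits (3). For $\hbar\delta=10$ µeV, it needs one pair per $(1.3\ \mu\mathrm m)^3$ and plates of 52 µm², and the factors are 330 and 170. At the layer spacing of Ref. 1, these pumps would correspond to 0.29 and 0.029 mA/cm², in place of 4.9 mA/cm².

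If only a fraction of the stages are captured, and the rest pass the current without absorbing, $N$ and $R$ must be divided by that fraction. A capture range of ±10 meV contains 70% of the Lorentzian assumed in Ref. 1. Even then, and with the capacitance per stage unchanged, the pump is reduced by factors of about 12 and 120.

The proposal has costs and limits. It requires a single-mode cavity and a current source for each stack. Tuning over ±10 meV adds up to roughly 50 mV per stage, and the dot-size requirement of Ref. 1 is unchanged. The absolute currents quoted inherit the radiative value of $w$, which is optimistic [2], although the ratios to (3) do not depend on $w$ or $\alpha$. The advantage disappears if $\delta$ approaches $\Delta$, so we expect it mainly at low temperature. Lastly, $\alpha=10\ \mathrm{cm^{-1}}$ corresponds to $\hbar\kappa=66$ µeV. The threshold results (8) and (10) apply at this loss, but the above-threshold results were proved only for $\kappa\ll\delta$, which for these linewidths calls for a lower-loss cavity.

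In conclusion, giving each pair of dots its own capacitor turns a current-biased cascade into a self-tuning gain medium. The factor $1+\Delta/\delta$, which limits the density of every fixed-frequency array and the threshold of every uniformly pumped one, is replaced by a constant of order unity. That constant tends to 1 as the transition rates become uniform. The dots then need only be grown close enough in frequency to be captured.
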